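\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\subjclass[2020]{Primary: 52B60; Secondary: 05A16, 11R18, 52A10}
\keywords{Reinhardt polygon, vanishing sum of roots of unity, dihedral composition.}

\begin{document}

\title{The threshold for sporadic Reinhardt polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $n$ is not a power of $2$, the convex $n$-gons of largest perimeter for a given diameter are the \textit{Reinhardt polygons}.
Those with no rotational symmetry are called \textit{sporadic}, and Hare and Mossinghoff proved that these are in the majority for almost all $n$.
We locate the transition.
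Let $P$ be the product of the odd primes dividing $n$, and let $p<q$ be the two smallest.
We give an explicit number $T(P)$ such that the sporadic polygons are in the majority for $n/P>T(P)$ and in the minority for $n/P<T(P)$, outside a window of width $O((\log p)/q)$.
We deduce that the number of $n\leq x$ without a sporadic majority is asymptotic to $2e^{-\gamma}x\log\log\log x/\log\log x$.
We also bound the number of Reinhardt $n$-gons for every $n$, and find the exact number of sporadic $105$-gons.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

A \textit{Reinhardt polygon} is an equilateral convex polygon inscribed in a Reuleaux polygon, and having all the vertices of the latter among its own.
If $n$ is not a power of $2$, the Reinhardt $n$-gons are exactly the convex $n$-gons that maximize perimeter for a fixed diameter \cite{Reinhardt}.
They solve two extremal problems for the width as well; see \cite{HM13} for an account.

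Such a polygon is specified by a composition $[k_1,\ldots,k_s]$ of $n$ with $s$ odd, taken up to cyclic shifts and reversal.
Reinhardt \cite{Reinhardt} showed that a composition occurs if and only if
\begin{equation}\label{eqnReinhardt}
\Phi_{2n}(x)\mid 1-x^{k_1}+x^{k_1+k_2}-\cdots+x^{k_1+\cdots+k_{s-1}},
\end{equation}
where $\Phi_{2n}$ is the cyclotomic polynomial.
The polygon is \textit{periodic} if its composition is a repetition of a shorter one, and \textit{sporadic} otherwise.
Let $E_0(n)$ and $E_1(n)$ be the numbers of periodic and sporadic Reinhardt $n$-gons up to rotations and reflections, and let $E(n)$ be their sum.

Mossinghoff \cite{M11} determined $E_0(n)$, which is asymptotic to $p2^{n/p}/4n$ when $p$ is the least odd prime divisor of $n$.
He also showed that $E_1(n)=0$ unless $n$ has two distinct odd prime divisors.
Hare and Mossinghoff characterized the $n$ with $E_1(n)>0$ in \cite{HM13}, and in \cite{HM19} they proved that $E_1(n)>E_0(n)$ for almost all $n$.
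Their proof constructs enough sporadic polygons to bound $E_1(n)/E_0(n)$ below by a linear function of $n$ when the two least odd prime divisors are fixed.
It supplies no upper bound on $E_1(n)$, so it does not identify the exceptions.
The later work known to us, such as \cite{MP,GL}, concerns the perimeter problem for powers of $2$.

In this article we determine where the inequality $E_1(n)>E_0(n)$ begins to hold.
Write the product of the odd primes dividing $n$ as
\[
P=pq_1\cdots q_m,\qquad p<q_1<\cdots<q_m,
\]
and put $t=n/P$ and $Q=P/p$.
For $m\geq1$, put $q=q_1$ and
\[
z_j=\frac{2^p-2}{2^{q_j}},\qquad z=z_1,\qquad \lambda=Q\sum_{j=1}^m\frac{z_j}{q_j}.
\]
Then define
\[
Z(P)=\begin{cases}
1+z_1, & m=1,\\
(1+z_1)^{q_2}+(1+z_2)^{q_1}-1+\chi, & m=2,\\
e^\lambda, & m\geq3,
\end{cases}
\qquad
T(P)=\frac{\log(p+1)}{\log Z(P)},
\]
where $\chi=4q_1q_2(3^p-2^{p+1}+1)2^{-q_1-q_2}$.
All implied constants below are absolute.

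\begin{thm}\label{thmThreshold}
There is an absolute constant $C$ such that, for every $n$ with at least two distinct odd prime divisors,
\begin{align*}
E_1(n)>E_0(n)&\quad\text{if}\quad n/P>T(P)+C(\log p)/q,\\
E_1(n)<E_0(n)&\quad\text{if}\quad n/P<T(P)-C(\log p)/q.
\end{align*}
\end{thm}

No restriction is placed on the number or spacing of the primes.
Since $n/P$ is an integer, the theorem leaves at most one $n$ undecided for each $P$ once $q$ is large.
For bounded $q$, the proof shows that $E_1(n)>E_0(n)$ with finitely many exceptions.
The transition occurs at $n=PT(P)\asymp pq2^{q-p}\log p$, and this allows us to count the exceptions to the theorem of Hare and Mossinghoff.

\begin{thm}\label{thmExceptions}
The number of positive integers $n\leq x$ with $E_1(n)\leq E_0(n)$ is
\[
\frac{2e^{-\gamma}x}{\log\log x}\bigl(\log\log\log x+O(1)\bigr)
\]
as $x\to\infty$, where $\gamma$ is Euler's constant.
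\end{thm}

The method also gives the order of magnitude of $\log(4nE(n))$, namely $n/p$, for all $n$.

\begin{thm}\label{thmGrowth}
There are absolute constants $C,c>0$ such that $2^{n/p}/4n\leq E(n)\leq e^{Cn/p}$ whenever $n$ is not a power of $2$.
If $m\geq1$, then $E(n)\geq 2^{n/p}(1+z)^{n/pq}/4n$, and if in addition $q\geq Cp$, then $E(n)\leq2^{n/p}\exp(ne^{-cq})$.
\end{thm}

In particular, $E_1(n)/E_0(n)$ grows exponentially with $n$ when $p$ and $q$ are fixed.
Last, it was shown in \cite{HM19} that the first sporadic majority occurs at $n=105$, by means of the bound $E_1(105)\geq249\,597\,286$.
The exact value was left open there.

\begin{thm}\label{thm105}
There are exactly $313\,766\,796$ sporadic Reinhardt polygons with $105$ sides.
\end{thm}

Section~\ref{secEncoding} expresses $E_0(n)$ and $E_1(n)$ in terms of vanishing sums of $P$th roots of unity.
Section~\ref{secBounding} bounds the number of these sums and proves Theorem~\ref{thmGrowth}.
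Section~\ref{secCounting} counts them precisely in the range that governs the transition.
Section~\ref{secComparing} proves Theorems~\ref{thmThreshold} and~\ref{thmExceptions}, and Section~\ref{sec105} treats $n=105$.

\section{Encoding Reinhardt polygons}\label{secEncoding}

\subsection{Sign sequences}
Let $\zeta=e^{\pi i/n}$, and let $\mathcal S$ be the set of maps $\varepsilon:\Z/2n\Z\to\{\pm1\}$ with
\[
\varepsilon(j+n)=-\varepsilon(j),\qquad \sum_{j=0}^{n-1}\varepsilon(j)\zeta^j=0.
\]
Sign sequences of this type are the \textit{codes} of \cite{MP}.
A composition $[k_1,\ldots,k_s]$ with $s$ odd gives a sequence $\varepsilon$ with $\varepsilon(0)=1$ and runs of lengths $k_1,\ldots,k_s,k_1,\ldots,k_s$.
The polynomial in \eqref{eqnReinhardt} is $\frac12\sum_{j=0}^{n-1}(\varepsilon(j)-\varepsilon(j-1))x^j$, and its value at $\zeta$ is $\frac12(1-\zeta)\sum_{j=0}^{n-1}\varepsilon(j)\zeta^j$.
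Thus Reinhardt $n$-gons correspond to the orbits on $\mathcal S$ of the dihedral group of order $4n$, acting by $j\mapsto c\pm j$.
The periodic polygons correspond to the sequences fixed by a nontrivial rotation.

Let $\omega=\zeta^{2t}$, a primitive $P$th root of unity.
Let $N(P)$ be the number of maps $f:\Z/P\Z\to\{0,1\}$ with $\sum_bf(b)\omega^b=0$, and let $N^+(P)$ count those with $f(-b)=f(b)$.

\subsection{Boxes}
A \textit{box} is a product $Y=Y_1\times\cdots\times Y_h$ of finite sets, and its \textit{sides} are the numbers $\abs{Y_j}$.
For $g,g'\in Y$ and $S\subseteq\{1,\ldots,h\}$, let $g^S$ be the point that agrees with $g'$ on $S$ and with $g$ elsewhere.
For an abelian group $A$, let $L(Y,A)$ be the group of maps $f:Y\to A$ such that
\begin{equation}\label{eqnMixed}
\sum_S(-1)^{\abs S}f(g^S)=0\quad\text{for all }g,g'\in Y.
\end{equation}
We write $L(Y)=L(Y,\Z)$; for $h=0$ this group is $\{0\}$.
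It is immediate from \eqref{eqnMixed} that a map on $X\times Y$ lies in $L(X\times Y,A)$ if and only if its slices $f(x,\cdot)$ all lie in one coset of $L(Y,A)$.
Let $N(Y)$ be the number of $\{0,1\}$-valued elements of $L(Y)$.

Regard $\Z/P\Z$ as a box with sides $p,q_1,\ldots,q_m$, and let $G$ be the box with sides $q_1,\ldots,q_m$, so $\abs G=Q$.
The additive group of $\Z[\omega]$ is the tensor product of the groups $\Z^r/\Z(1,\ldots,1)$ over the primes $r\mid P$, and the dual of each factor is generated by differences of coordinates.
Hence $\sum_bf(b)\omega^b=0$ if and only if $f$ satisfies \eqref{eqnMixed}, and the two uses of $N$ agree.
This is a form of the theorem of R\'edei, de Bruijn and Schoenberg; see \cite{LL}.

Clearly $N(p)=N^+(p)=2$.
For two primes, \eqref{eqnMixed} says that $f(i,j)=u_i+v_j$, and if $f$ is $\{0,1\}$-valued then $u$ or $v$ is constant.
So
\begin{equation}\label{eqnTwoPrimes}
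N(pq)=2^p+2^q-2,\qquad N^+(pq)=2^{(p+1)/2}+2^{(q+1)/2}-2.
\end{equation}
Choosing the $p\times q$ slices independently gives
\begin{equation}\label{eqnLower}
N(P)\geq N(pq)^{P/pq}=2^Q(1+z)^{Q/q}\qquad(m\geq1).
\end{equation}

\subsection{An exact formula}
Put $R=N(P)^{t/2}$ for even $n$, and $R=N^+(P)N(P)^{(t-1)/2}$ for odd $n$.
Put
\[
\Pi=-\sum_{d\mid P,\ d>1}\mu(d)2^{n/d},\qquad
\Pi^+=-\sum_{d\mid P,\ d>1}\mu(d)2^{\lceil n/2d\rceil}.
\]

\begin{prop}\label{propExact}
If $n$ is not a power of $2$, then $\abs{\mathcal S}=N(P)^t$, and
\begin{align*}
E_1(n)&=\frac{N(P)^t-\Pi}{4n}+\frac{R-\Pi^+}{4},\\
E_0(n)&=\frac1{4n}\Bigl(\Pi+\sum_{d\mid n,\ d>1\text{ odd}}\varphi(d)2^{n/d}\Bigr)+\frac{\Pi^+}{4}.
\end{align*}
Moreover, $\Pi^+\leq R\leq2N(P)^{3t/4}$.
\end{prop}

\begin{proof}
Since $\varphi(2n)=t\varphi(P)$, the numbers $1,\zeta,\ldots,\zeta^{t-1}$ form a basis of $\mathbb Q(\zeta)$ over $\mathbb Q(\zeta^t)=\mathbb Q(\omega)$.
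The vanishing condition on $\varepsilon$ therefore splits into $t$ conditions, one for each residue class $a$ modulo $t$.
On such a class, $\varepsilon$ is determined by $f(b)=(1+\varepsilon(a+2tb))/2$, and the condition reads $\sum_bf(b)\omega^b=0$.
Thus $\abs{\mathcal S}=N(P)^t$.

We apply Burnside's lemma to the periodic and the sporadic sequences separately.
A rotation of even order fixes nothing, since one of its powers is $j\mapsto j+n$.
A rotation of odd order $d>1$ fixes the $2^{n/d}$ sequences with $\varepsilon(j+n/d)=-\varepsilon(j)$, all of which lie in $\mathcal S$.
By inclusion and exclusion there are $\Pi$ periodic sequences.

A reflection $j\mapsto c-j$ with $c\equiv n$ mod $2$ sends some $j$ to $j+n$, and fixes nothing.
The other $n$ reflections are conjugate to one another.
For even $n$ such a reflection pairs off the classes modulo $t$.
For odd $n$ we may take $c=0$, and it pairs off all classes but that of $0$.
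In both cases it fixes $R$ sequences.
Of the sequences fixed by a rotation of odd order $d$, it fixes $2^{\lceil n/2d\rceil}$, so it fixes $\Pi^+$ periodic sequences.
The two formulas follow, and $\Pi^+\leq R$.

For the last inequality, let $w(x)$ be the number of $\{0,1\}$-valued maps in a coset $x$ of $L(G)$, and let $w^+(x)$ count the even ones.
Slicing gives $N(P)=\sum_xw(x)^p$ and $N^+(P)=\sum_xw^+(x)w(x)^{(p-1)/2}$.
By the Cauchy--Schwarz inequality,
\[
N^+(P)^2\leq\sum_xw^+(x)\cdot\sum_xw(x)^p=2^{(Q+1)/2}N(P).
\]
As $N(P)\geq2^Q$, we get $N^+(P)\leq2N(P)^{3/4}$, which suffices.
\end{proof}

\subsection{Remarks}
The formula for $E_0(n)$ is equivalent to that of \cite{M11}.
The number of subsets of the $n$th roots of unity with sum zero is the sequence \cite{OEIS}.
Its reduction to squarefree $n$, and the values $N(pq)$ and $N(105)$, are known in that setting, and we claim no novelty for them.

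With \eqref{eqnTwoPrimes}, Proposition~\ref{propExact} gives $E_1(n)$ in closed form when $m=1$.
For example, if $n$ is even and $\Delta_k=(2^p+2^q-2)^k-2^{pk}-2^{qk}+2^k$, then $E_1(n)=\Delta_t/4n+\Delta_{t/2}/4$.
The case $t=2$ is the formula for $E_1(2pq)$ in \cite{HM19}.
The proposition also reproduces the values of $E_1(n)$ listed there for $n=60$, $75$, $84$, $90$, and $140$.

\section{Bounding the number of vanishing sums}\label{secBounding}

For a finitely supported weight $w:A\to[0,\infty)$, define
\[
\norm w_Y=\Bigl(\sum_{f\in L(Y,A)}\prod_{g\in Y}w(f(g))\Bigr)^{1/\abs Y}.
\]
The first lemma uses the iterated H\"older argument familiar from chessboard estimates \cite{FILS} and graph norms \cite{Hatami}.

\begin{lem}\label{lemHolder}
For any such weights $w_g$, we have $\sum_{f\in L(Y,A)}\prod_gw_g(f(g))\leq\prod_g\norm{w_g}_Y$.
\end{lem}

\begin{proof}
Write $Y=X\times Y'$, where $X$ is one of the factors.
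The sum is $\sum_x\prod_{i\in X}\sigma_i(x)$, where $x$ runs over the cosets of $L(Y',A)$, and $\sigma_i(x)$ is the total weight of $x$ for the weights of the $i$th slice.
By H\"older's inequality, this is at most $\prod_i(\sum_x\sigma_i(x)^{\abs X})^{1/\abs X}$.
The $i$th inner sum has the original form, with the weights of the $i$th slice now used on every slice.
Repeating this for each factor of $Y$ proves the lemma.
\end{proof}

In the rest of this section, the sides of $Y$ are odd primes $r=r_1<\cdots<r_h$, and $\eta=\sum_j1/r_j$.
With $\abs f^2=\sum_gf(g)^2$, put
\[
\Theta_Y(s)=\Bigl(\sum_{f\in L(Y)}e^{-s\abs f^2}\Bigr)^{1/\abs Y},\qquad
\vartheta(s)=\sum_{k\in\Z}e^{-sk^2}.
\]

\begin{lem}\label{lemTheta}
There are absolute constants $0<c_0\leq1/2$ and $C_0$ such that
\[
\log\Theta_Y(s)\leq\alpha\log\vartheta(\kappa rs)\qquad(s>0)
\]
holds with either of the following choices:
\begin{itemize}
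\item[(a)] $\alpha=1$ and $\kappa=c_0$;
\item[(b)] $\alpha=\eta$ and $\kappa=\exp(-C_0(\eta+1/\log r))$.
\end{itemize}
\end{lem}

\begin{proof}
Write $Y=Y_1\times Y'$, and fix an integer $1\leq u\leq r$.
For $f\in L(Y)$ with slices $f_1,\ldots,f_r$, let $\bar f_i=(f_1+\cdots+f_i)/i$, and set
\[
\Psi(f)=u\abs{\bar f_u}^2+\sum_{i=2}^u\abs{f_i-\bar f_{i-1}}^2+\sum_{i>u}\abs{f_i}^2
=\abs f^2+\sum_{i=2}^u\frac1i\abs{f_i-\bar f_{i-1}}^2.
\]
By Poisson summation, translating a lattice cannot increase the sum of $e^{-s\abs v^2}$ over its points $v$.
Parametrize $f$ by $f_1\in\Z^{Y'}$ and the differences $d_i=f_i-f_1\in L(Y')$.
Summing over $d_r,\ldots,d_{u+1}$, then over $f_1$, and then over $d_u,\ldots,d_2$, we obtain
\[
\sum_{f\in L(Y)}e^{-s\Psi(f)}\leq\vartheta(us)^{\abs{Y'}}\,\Theta_{Y'}(s)^{(r-1)\abs{Y'}}.
\]
The average of $\abs{f_i-\bar f_{i-1}}^2$ over all permutations of the slices is
\[
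\frac{i}{i-1}\cdot\frac1{r-1}\sum_{j=1}^r\abs{f_j-\bar f_r}^2\leq\frac i{i-1}\cdot\frac{\abs f^2}{r-1}.
\]
So the average of $\Psi$ is at most $K\abs f^2$, where $K=1+H_{u-1}/(r-1)$ and $H_k=\sum_{i=1}^k1/i$.
These permutations preserve $L(Y)$, so convexity of the exponential gives
\[
\log\Theta_Y(Ks)\leq\frac1r\log\vartheta(us)+\Bigl(1-\frac1r\Bigr)\log\Theta_{Y'}(s).
\]
We iterate, choosing $u_j\leq r_j$ for the $j$th side, with corresponding constant $K_j$.
This yields
\[
\log\Theta_Y(s)\leq\sum_{j=1}^h\pi_j\log\vartheta\Bigl(\frac{u_js}{K_1\cdots K_j}\Bigr),\qquad
\pi_j=\frac1{r_j}\prod_{i<j}\Bigl(1-\frac1{r_i}\Bigr),
\]
and $\sum_j\pi_j\leq\min\{1,\eta\}$.

The sum of $(\log\varpi)/\varpi$ over primes $\varpi\leq x$ is $\log x+\text{const}+O(1/\log x)$ \cite[Theorem~6]{RS}.
Hence $\sum_{i\leq j}(\log r_i)/r_i\leq\log(r_j/r)+O(1/\log r)$.
For (a), take $u_j=\lceil r_j/3\rceil$.
Then $H_{u_j-1}\leq\log r_j$, and so $K_1\cdots K_j\ll r_j/r$.
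For (b), take $u_j=r_j$.
Then $\log K_j\leq(\log r_j)/r_j+O(1/r_j)$, and so $K_1\cdots K_j\leq r_j/\kappa r$ for suitable $C_0$.
Since $\vartheta$ is decreasing, both statements follow.
\end{proof}

We next study the effect of adjoining a side of length $k$.
Let $A_k=\Z^k/\Z(1,\ldots,1)$, and let $B_k$ be the image of $\{0,1\}^k$ in $A_k$.
The element $0\in B_k$ has two preimages, and the other $2^k-2$ elements have one each.
Let $\mathcal D_k$ be the set of $B_k$-valued elements of $L(Y,A_k)$, let $U(d)$ denote the support of $d$, and put
\[
D_k(y)=\sum_{d\in\mathcal D_k}y^{\abs{U(d)}}.
\]
If $\abs X=k$, then reducing a map on $X\times Y$ modulo constants in the $X$ direction shows that
\begin{equation}\label{eqnSupport}
N(X\times Y)=2^{\abs Y}D_k(1/2).
\end{equation}
Finally, let $F(Y)=(\log N(Y))/\abs Y$.
Maps that are constant in the first direction show that $F(Y)\geq(\log2)/r$.

\begin{lem}\label{lemAdjoin}
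Let $(\alpha,\kappa)$ be as in Lemma~\ref{lemTheta}, with $\kappa\geq c_0$.
Suppose $\abs X=k\geq2$ and $\kappa rs\geq1$, and let $y=\exp(-s-(k-2)F(Y))$.
Then
\begin{gather}
\log D_k(y)\ll\alpha\abs Ye^{-\kappa rs},\label{eqnD}\\
kF(X\times Y)\leq\max\{\log2,\ s+(k-2)F(Y)\}+O(\alpha e^{-\kappa rs}).\label{eqnF}
\end{gather}
\end{lem}

\begin{proof}
Write $F=F(Y)$.
Subtracting the first coordinate identifies an element of $\mathcal D_i$ with a tuple $(d_2,\ldots,d_i)$ of elements of $L(Y)$ whose values at each point lie all in $\{0,1\}$ or all in $\{0,-1\}$.
Fix $(d_2,\ldots,d_{i-1})$, with support $U$.
At each point of $U$, the value of $d_i$ is confined to a specified one of these two sets, and the indicator function of either set has norm $e^F$.
Elsewhere it lies in $\{-1,0,1\}$, and a nonzero value enlarges the support by one point.
For $0<v<1$, the weight $(v,1,v)$ on $\{-1,0,1\}$ has norm at most $\Theta_Y(-\log v)$, and this bound is at least $1$.
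By Lemma~\ref{lemHolder}, the extensions of our tuple contribute at most $(ve^F)^{\abs U}\Theta_Y(-\log v)^{\abs Y}$ to $D_i(v)$.
Thus
\[
D_i(v)\leq\Theta_Y(-\log v)^{\abs Y}D_{i-1}(ve^F).
\]
Since $D_1=1$, it follows that $\log D_k(y)\leq\abs Y\sum_{i=0}^{k-2}\log\Theta_Y(s+iF)$.
Now $\log\vartheta(x)\leq3e^{-x}$ for $x\geq1$, and $\kappa rF\geq c_0\log2$, so Lemma~\ref{lemTheta} gives \eqref{eqnD}.
Then \eqref{eqnF} follows from \eqref{eqnSupport}, because $D_k(1/2)\leq\max\{1,1/(2y)\}^{\abs Y}D_k(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGrowth}]
We have $N(P)^t/4n\leq E(n)\leq N(P)^t$, so the lower bounds follow from $N(P)\geq2^Q$ and \eqref{eqnLower}.
Apply \eqref{eqnF} with choice (a), an odd prime $k<r$, and $s=(\log r)/c_0r$.
This gives
\[
F(X\times Y)\leq\max\{(\log2)/k,\ F(Y)\}+O((\log k)/k^2).
\]
The sum of $(\log\varpi)/\varpi^2$ over primes $\varpi\geq r$ is $O(1/r)$.
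Adjoining the sides in decreasing order, we conclude that every box with distinct odd prime sides, the least being $r$, has $F(Y)\leq C_1/r$ for an absolute constant $C_1$.
Hence $N(P)^t\leq e^{C_1n/p}$.
If $q\geq Cp$ with $C$ large, then $(p-2)F(G)\leq\frac12\log2$.
Applying \eqref{eqnF} with $Y=G$, $k=p$, and $s=\frac12\log2$ now gives the last assertion.
\end{proof}

\section{Counting vanishing sums near the threshold}\label{secCounting}

From now on $M=N(P)/2^Q$.
For $m\geq1$ we have $\frac342^{p-q}\leq z<2^{p-q}\leq\frac14$ and $z_{j+1}\leq z_j/4$, so
\begin{equation}\label{eqnLambda}
\frac{Qz}q\leq\lambda\leq\frac{4Qz}{3q},\qquad
\frac\lambda2\leq\frac Qq\log(1+z)\leq\log Z(P)\ll\lambda.
\end{equation}
For the last inequality when $m=2$, note that $Z(P)\leq e^\lambda+\chi$ and $\chi/\lambda\ll q(3/2)^p2^{-q_2}\ll1$.

\begin{prop}\label{propMain}
If $q$ is sufficiently large and $\lambda\leq6\log p$, then
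\[
\log M=\log Z(P)+O(\lambda^2/q).
\]
\end{prop}

For $m=1$ we have $M=Z(P)$ by \eqref{eqnTwoPrimes}.
So in this section we assume $m\geq2$ and the hypotheses of the proposition.
The notation $o(1)$ refers to $q\to\infty$, uniformly in the other primes.
By \eqref{eqnLambda} we have $q^{m-1}\leq Q/q\leq8(\log p)2^{q-p}$, and therefore
\begin{equation}\label{eqnGap}
(q-p)\log2\geq(m-\tfrac32)\log q,\qquad m\leq q/\log q.
\end{equation}
We also have
\begin{equation}\label{eqnQz}
Qz^2\leq\lambda^2q^2/Q\leq\lambda^2/q^{m-2}.
\end{equation}

Take $Y=G$ and $k=p$ in \eqref{eqnSupport}, and call $2^{-\abs{U(d)}}$ the \textit{weight} of $d\in\mathcal D_p$.
Then $M=D_p(1/2)$ is the total weight of $\mathcal D_p$.
We show that nearly all of this weight comes from maps supported on axis-parallel lines of $G$.
Set
\[
b=100+p/100,\qquad a=2/b,\qquad\beta=b/q\leq1/50.
\]

\subsection{A first estimate}

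\begin{lem}\label{lemFirst}
We have $\log D_p(e^a/2)=o(2^{-m}Q/q)$.
\end{lem}

\begin{proof}
Let $F_j$ be the value of $F$ on the box with sides $q_j,\ldots,q_m$.
For these boxes $\eta\leq m/q\leq1/\log q$, so choice (b) of Lemma~\ref{lemTheta} has $\kappa=1-O(1/\log q)\geq1/2$.
Apply \eqref{eqnF} with $k=q_j$, $r=q_{j+1}$, and $s=(2+\log m)/r$.
Here $\eta e^{-\kappa rs}\ll1/q$, and $q_{j+1}F_{j+1}\geq\log2$, so
\[
q_jF_j\leq q_{j+1}F_{j+1}+(\log m+O(1))/q.
\]
As $q_mF_m=\log2$, we find that $qF(G)\leq\log2+m(\log m+O(1))/q$.

Now define $s$ by $e^a/2=\exp(-s-(p-2)F(G))$.
Then
\[
qs\geq(q-p)\log2-aq-(p/q)\,m(\log m+O(1)).
\]
If $p<q/10$, then $a\leq1/50$ and $m\log m\leq q$ give $qs\geq q/3$.
If $p\geq q/10$, then $aq\leq2000$, and \eqref{eqnGap} gives
\[
qs-4m\geq m(\log(q/m)-C_2)-\tfrac32\log q
\]
for an absolute constant $C_2$.
The right side increases with $m$ on $2\leq m\leq q/\log q$, so it is at least $\frac12\log q-O(1)$.
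In both cases $qs-4m\to\infty$.
By \eqref{eqnD}, we conclude that $\log D_p(e^a/2)\ll(m/q)Qe^{-qs/2}=o(me^{-2m}Q/q)$.
\end{proof}

For $g,h\in G$, let $\xi_g(h)=\prod_{j:h_j\neq g_j}(q_j-1)^{-1}$ if $g$ and $h$ differ in at least two coordinates, and let $\xi_g(h)=0$ otherwise.
Call $d\in\mathcal D_p$ \textit{regular} if $\sum_{h\in U(d)}\xi_g(h)<\beta$ for every $g\in G$.

\begin{lem}\label{lemRegular}
The maps that are not regular have total weight $O(M\lambda^2/q)$.
\end{lem}

\begin{proof}
Fix $g$, and put $\theta(h)=(q-1)^2\xi_g(h)$.
Then $0\leq\theta(h)\leq1$ and $\sum_h\theta(h)\leq2^m(q-1)^2$.
By Lemma~\ref{lemHolder}, the convexity of $x\mapsto\log D_p(e^x/2)$, and the inequality $M\geq1$,
\[
\sum_d2^{-\abs{U(d)}}\exp\Bigl(a\sum_{h\in U(d)}\theta(h)\Bigr)
\leq\prod_hD_p(e^{a\theta(h)}/2)^{1/Q}
\leq M\,D_p(e^a/2)^{\sum_h\theta(h)/Q}.
\]
By Lemma~\ref{lemFirst}, the right side is $Me^{o(q)}$.
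If regularity fails at $g$, the exponential on the left is at least $\exp(a\beta(q-1)^2)=e^{(2-o(1))q}$.
Summing over $g$, the total weight in question is at most $MQe^{-3q/2}$.
Since $e^{3/2}>4$, we have $e^{-3q/2}\ll z^2/q$, and \eqref{eqnQz} completes the proof.
\end{proof}

\subsection{Decomposing into lines}
A \textit{line} in direction $j$ is a subset of $G$ obtained by fixing all coordinates but the $j$th.
It has $q_j$ points.
The next proof uses majority decoding, in the manner of \cite{BLR}.

\begin{lem}\label{lemLines}
Let $d$ be regular.
Each line $\ell$ has a label $v(\ell)\in B_p$ such that, for every $g\in\ell$, the map $d$ equals $v(\ell)$ at more than $(1-\beta)(\abs\ell-1)$ points of $\ell\setminus\{g\}$.
Moreover, $d(g)=\sum_{\ell\ni g}v(\ell)$ for all $g\in G$.
\end{lem}

\begin{proof}
Fix $g$, and choose $g'$ uniformly among the points that differ from $g$ in every coordinate.
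By regularity, with probability greater than $1-\beta$ we have $d(g^S)=0$ whenever $\abs S\geq2$.
In that event, \eqref{eqnMixed} reads $d(g)=V_1+\cdots+V_m$, where $V_j=d(g^{\{j\}})$.
The $V_j$ are independent, and adding an independent variable cannot increase the largest atom of a distribution.
So each $V_j$ takes some value $v_j$, and each sum $V_1+\cdots+V_j$ takes some value $s_j$, with probability greater than $1-\beta$.
Since $3\beta<1$, we have $s_j=s_{j-1}+v_j$, and so $d(g)=s_m=\sum_jv_j$.
Finally, $d$ equals $v_j$ on more than half of the line through $g$ in direction $j$, so $v_j$ depends only on that line.
\end{proof}

Say that $\ell$ is \textit{marked} if $v(\ell)\neq0$.
Let $\nu(g)$ be the number of marked lines through $g$, and call $g$ a \textit{crossing} if $\nu(g)\geq2$.
For a crossing $g$, let $\rho(g)$ be the length of the longest marked line through $g$.
Let $\sigma(g)$ be the number of marked lines that avoid $g$ and meet a marked line through $g$.
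We claim that
\begin{equation}\label{eqnSigma}
\sigma(g)\leq3\beta\rho(g).
\end{equation}
Indeed, suppose that such a line has direction $i$, and meets a marked line through $g$ of direction $j$ at $h$.
Its points other than $h$ differ from $g$ in exactly the coordinates $i$ and $j$, and more than $(1-\beta)(q_i-1)$ of them lie in $U(d)$.
These points contribute more than $(1-\beta)/\rho(g)$ to the sum of $\xi_g$ over $U(d)$.
No point is used in this way by more than two lines, so $\sigma(g)(1-\beta)/\rho(g)\leq2\beta$, which gives \eqref{eqnSigma}.
Note also that $h$ is the only point at which this line meets a line through $g$.

\subsection{Counting crossings}
For each regular $d$, choose a maximal set $\Gamma$ of crossings with no two on a common marked line.
Any crossing $h\notin\Gamma$ shares a marked line with some $g\in\Gamma$, and the other $\nu(h)-1$ marked lines through $h$ are counted by $\sigma(g)$.
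Since $\nu(h)\leq2(\nu(h)-1)$, the sum of $\nu(h)$ over these crossings is at most $2\sum_{g\in\Gamma}\sigma(g)$.
A point on exactly one marked line lies in $U(d)$, so \eqref{eqnSigma} yields
\begin{equation}\label{eqnU}
\abs{U(d)}\geq\sum_{\ell\text{ marked}}\abs\ell-\sum_{g\in\Gamma}\bigl(\nu(g)+6\beta\rho(g)\bigr).
\end{equation}

The labels at a crossing are constrained, because their sum lies in $B_p$.
Fix all but two of them, let $e\in\Z^p$ represent the sum of the fixed ones, and let $v,v'\in\{0,1\}^p$ represent the other two.
The coordinates of $e+v+v'$ must lie in a set $\{c,c+1\}$.
The first coordinate leaves four possibilities for $c$.
For each $c$, at most three of the four pairs $(v_i,v_i')$ are allowed in each coordinate.
So there are at most $4\cdot3^p\leq8(3/4)^p(2^p-2)^2$ choices for $(v,v')$.

We now sum the bound for the weight given by \eqref{eqnU}.
For a point of $\Gamma$, summing over the set $S$ of marked directions and over their labels gives a factor of at most
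\[
W=8\Bigl(\frac34\Bigr)^p\sum_{\abs S\geq2}2^{6\beta q_{\max S}}\prod_{j\in S}2z_j.
\]
Distinct points of $\Gamma$ involve disjoint sets of marked lines, so these factors multiply.
Every other marked line in direction $j$ gives a factor $z_j$, and the sum of these numbers over all lines of $G$ is $\lambda$.

To estimate $W$, group the sets $S$ by their largest element $j\geq2$.
We have $\prod_i(1+2z_i)-1\ll z$ and $z_j2^{6\beta q_j}=z2^{6b}2^{-(1-6\beta)(q_j-q)}$.
Since $(3/4)^p2^{6b}\ll2^{-p/3}$, it follows that
\begin{equation}\label{eqnW}
W\ll z^22^{-p/3}2^{-(q_2-q)/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propMain}]
Let $Z_0$ be the sum, over all families of pairwise disjoint lines, of the product of the corresponding numbers $z_j$.
This is the total weight of such families with nonzero labels.
For $m=2$, lines in different directions always meet, so $Z_0=(1+z_1)^{q_2}+(1+z_2)^{q_1}-1$.

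For $m=2$ we also need the total weight of the maps formed from just two crossing lines.
Identify their labels with nonempty proper subsets of $\{1,\ldots,p\}$.
The sum of the labels lies in $B_p$ exactly when the subsets are disjoint or have full union.
Each alternative holds for $3^p-2^{p+1}+1$ pairs.
The support has $q_1+q_2-1$ points, unless both alternatives hold, in which case the labels cancel and it has one point fewer.
The total weight is therefore $2Q(3^p-2^{p+1}+1)2^{1-q_1-q_2}=\chi$.

We first prove the lower bound.
Labelled families of fewer than $q/2$ disjoint lines, and the crossing pairs just described, give distinct elements of $\mathcal D_p$, since every label can be recovered by a majority vote on its line.
Families of at least $k=\lceil q/2\rceil$ lines contribute at most $e^\lambda\lambda^k/k!\ll\lambda^2/q$ to $Z_0$.
This proves the lower bound for $m=2$.
For $m\geq3$, select each line in direction $j$ independently with probability $z_j/(1+z_j)$.
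The probability that two selected lines meet is at most $Q(\sum_jz_j)^2\ll Qz^2\ll\lambda^2/q$, by \eqref{eqnQz}.
Hence
\[
\log Z_0\geq\sum_j\frac Q{q_j}\log(1+z_j)-O(\lambda^2/q)=\lambda-O(\lambda^2/q),
\]
and the lower bound follows in this case too.

For the upper bound, Lemma~\ref{lemRegular} allows us to consider only regular maps.
These are determined by their labels, so their total weight is at most $e^\lambda(1+W)^Q$.
If $m\geq3$, then $QW\ll\lambda^2/q$ by \eqref{eqnQz} and \eqref{eqnW}, and we are done.

Suppose $m=2$.
The regular maps with no crossing, or with just two marked lines, have total weight at most $Z_0+\chi$.
Any other has either $\abs\Gamma\geq2$, or $\abs\Gamma=1$ and a marked line that avoids $\Gamma$.
We have $e^\lambda\leq p^6$ and $QW\ll\lambda^22^{-p/3}\ll\min\{1,\lambda\}$, so the total weight of these maps is at most
\[
e^\lambda\bigl((1+W)^Q-1-QW\bigr)+QW(e^\lambda-1)\ll p^6\lambda QW\ll p^6\lambda^32^{-p/3}2^{-(q_2-q)/2}.
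\]
From $\lambda\ll\log p$ and $\lambda\ll q_22^{p-q}$ we get $\lambda\ll(\log p)(q_22^{p-q})^{1/4}$.
Using this for one factor of $\lambda$ bounds the last expression by $O(\lambda^2q_2^{1/4}2^{-q_2/4})=O(\lambda^2/q)$, as required.
\end{proof}

\section{Comparing sporadic and periodic polygons}\label{secComparing}

Assume $m\geq1$, and put
\[
\Omega=\frac{4n(E_1(n)-E_0(n))}{2^{n/p}},\qquad
\epsilon_1=n2^{-n/4p},\qquad\epsilon_2=q2^{n/q-n/p}.
\]
By Proposition~\ref{propExact},
\[
2^{n/p}\Omega=N(P)^t-2\Pi-\sum_{d\mid n,\ d>1\text{ odd}}\varphi(d)2^{n/d}+n(R-2\Pi^+).
\]
Here $N(P)^t=2^{n/p}M^t$, and $n\Pi^+\leq nR\leq2\epsilon_1N(P)^t$.
The two subtracted terms in the middle total at least $(p+1)2^{n/p}$, which is the contribution of $d=p$.
The divisors $d\geq q$ contribute $O(q2^{n/q})$ to them, and the powers of $p$ beyond the first contribute $O(n2^{n/p^2})=O(\epsilon_12^{n/p})$.
Thus
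\begin{equation}\label{eqnOmega}
M^t(1-O(\epsilon_1))-O(\epsilon_2)\leq\Omega+p+1\leq M^t(1+2\epsilon_1).
\end{equation}
Since $n\leq(n/p)^2$, we have $\epsilon_1\ll p/n\leq n^{-1/2}$.
Also, \eqref{eqnLower} and \eqref{eqnLambda} give
\begin{equation}\label{eqnMt}
\log M^t\geq t\lambda/2\geq nz/2pq.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmThreshold}]
Write $T=T(P)$ and $\delta=C(\log p)/q$.
If $q$ is bounded, then so is $T$, and \eqref{eqnOmega} and \eqref{eqnMt} show that $\Omega>0$ for all sufficiently large $n$.
A large choice of $C$ covers these cases.
We may therefore assume that $q$ exceeds a large absolute constant, which is chosen independently of $C$.

We begin with the error terms.
If $t\geq T/2$, then $t\lambda\gg1$, so $tQ\gg q/z$, and
\begin{equation}\label{eqnEps1}
\epsilon_1\ll1/(tQ)\ll z/q\leq\lambda/q.
\end{equation}
We claim that $\epsilon_2\ll z/q$ when $t>T$.
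Put $k=q-p\geq2$, so that $z\asymp2^{-k}$ and $\epsilon_2=q2^{-ktQ/q}$.
If $m\geq2$, then $Q/q\geq q$ and the claim is clear.
If $m=1$, then $t>2^k\log(p+1)$, so $\epsilon_2\leq q(p+1)^{-2k}$.
As $q\leq kp$, this gives $2^kq\epsilon_2\leq k^22^k4^{2-2k}\ll1$, which proves the claim.

If $\lambda>6\log p$, then $T<1$ by \eqref{eqnLambda}, and $M^t\geq p^3$ by \eqref{eqnMt}.
So $\Omega>0$ for every $t$, in agreement with the theorem.

Suppose then that $\lambda\leq6\log p$.
Proposition~\ref{propMain} and \eqref{eqnLambda} give
\[
\log M=(1+O(\lambda/q))\log Z(P),
\]
where $\lambda/q=o(1)$, and we recall that $T\log Z(P)=\log(p+1)$.
If $t>T+\delta$, then for large $C$,
\[
\log M^t\geq\log(p+1)+\frac{\delta\lambda}4-O\Bigl(\frac{\lambda\log p}q\Bigr)\geq\log(p+1)+\frac{\delta\lambda}5.
\]
Both $\epsilon_1$ and $\epsilon_2$ are $O(\lambda/q)$, so \eqref{eqnOmega} gives $\Omega>0$ when $C$ is large.
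If $T/2\leq t<T-\delta$, then in the same way $\log M^t\leq\log(p+1)-\delta\lambda/5$, and \eqref{eqnOmega} and \eqref{eqnEps1} give $\Omega<0$.
Finally, if $t<T/2$, then $M^t\leq(p+1)^{2/3}$ and $\epsilon_1=o(1)$, so again $\Omega<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExceptions}]
Let $y=\log x$, with $x$ large.
Suppose that $\sqrt x<n\leq x$ and that $n$ has two odd prime divisors not exceeding $y/4$.
Then $nz/pq\geq\sqrt x\,2^{-y/4}y^{-2}\geq x^{1/4}$, so $\Omega>0$ by \eqref{eqnOmega} and \eqref{eqnMt}.
Thus, apart from $O(\sqrt x)$ integers, every $n\leq x$ with $E_1(n)\leq E_0(n)$ has at most one odd prime divisor up to $y/4$.

Conversely, suppose that $n\leq x$ has exactly one odd prime divisor $p\leq4y$, and that $p\leq y$.
If $m=0$, then $E_1(n)=0$.
Otherwise $q-p>3y$, so $t\lambda\ll x2^{-3y}\ll1/x$, and $T(P)\gg tx$.
Theorem~\ref{thmThreshold} then gives $E_1(n)<E_0(n)$.

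It remains to count the integers in these two sets.
For $w\in\{y/4,4y\}$, let $V(w)$ be the product of $1-1/\varpi$ over the odd primes $\varpi\leq w$.
By inclusion and exclusion, the number of $n\leq x$ with no odd prime divisor up to $w$ is $xV(w)+O(2^{\pi(w)})$.
The number whose only odd prime divisor up to $w$ is a given $p$ is $xV(w)/(p-1)+O(2^{\pi(w)})$.
Here $2^{\pi(w)}=x^{o(1)}$.
By the theorems of Mertens,
\[
V(w)=\frac{2e^{-\gamma}+O(1/\log y)}{\log y},
\]
and the sum of $1/(p-1)$ over odd primes up to $y/4$, or up to $y$, is $\log\log y+O(1)$.
So both sets have $2e^{-\gamma}x(\log\log y+O(1))/\log y$ elements.
\end{proof}

Two questions are not settled here.
We have not computed the constant in Theorem~\ref{thmThreshold}, and an $n$ inside its window must still be decided from Proposition~\ref{propExact}.
Also, we do not know whether $\log N(P)\sim(P/p)\log2$ as $q\to\infty$ when $q/p$ stays bounded and $m$ is unrestricted.

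\section{The case $n=105$}\label{sec105}

\begin{proof}[Proof of Theorem~\ref{thm105}]
Identify $A_3$ with the Eisenstein integers, so that $B_3$ consists of $0$ and the six units.
Let $Y$ be the $3\times5$ box.
Reading a matrix by columns, a coset $x$ of $L(Y)$ is a $5$-tuple $(x_j)_{j\in\Z/5\Z}$ of Eisenstein integers up to translation.
Call a lattice point $c$ a \textit{center} of $x$ if $\abs{x_j-c}\leq1$ for all $j$.
The number of $\{0,1\}$-matrices in $x$ is
\[
w(x)=\sum_{c\text{ a center}}2^{\#\{j\,:\,x_j=c\}},
\]
and $N(105)=\sum_xw(x)^7$.

If $x$ has two centers, then its entries form a point, a unit edge, a unit triangle, or a subset of a unit rhombus that includes both ends of the long diagonal.
Edges, triangles, and rhombi have three, two, and three orientations.
Their centers are, respectively, the two endpoints and their two common neighbors, the three vertices, and the two ends of the short diagonal.
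Distributing the five entries among the vertices gives the first four rows of Table~\ref{table105}.
If the center is unique and $k$ entries differ from it, then these entries do not lie within three consecutive neighbors of the center.
There are $\binom5k(6^k-6(3^k-2^k))$ such cosets for $2\leq k\leq5$, each with $w=2^{5-k}$, and this gives the fifth row.
As a check, these rows have $\sum_xw(x)=2^{15}$.
Summing seventh powers yields
\[
N(105)=166\,093\,023\,482.
\]

\begin{table}[tbh]
\caption{Values of $w$, with multiplicities in parentheses.}\label{table105}
\begin{tabular}{l|l}
Cosets & \\\hline
point & $38\,(1)$\\
edge & $20\,(30)$, $14\,(60)$\\
triangle & $12\,(120)$, $10\,(180)$\\
rhombus & $9\,(120)$, $6\,(360)$, $5\,(360)$, $4\,(360)$, $3\,(420)$, $2\,(90)$\\
unique center & $8\,(60)$, $4\,(1020)$, $2\,(4530)$, $1\,(6510)$\\[6pt]
Even matrices & \\\hline
$x_1$, $x_2$ both real & $38\,(10)$, $20\,(12)$, $14\,(24)$, $4\,(8)$, $2\,(4)$, $1\,(6)$\\
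exactly one real & $9\,(40)$, $6\,(32)$, $4\,(16)$, $2\,(16)$, $1\,(24)$\\
neither real & $3\,(24)$, $2\,(16)$, $1\,(24)$
\end{tabular}
\end{table}

Next, $N^+(105)$ is the sum of $w^3$ over the $256$ even $\{0,1\}$-matrices on $Y$.
Such a matrix has $x_0\in\{0,\pm1\}$, $x_1,x_2\in B_3$, and $x_{-j}=\overline{x_j}$, where the value $0$ arises twice for each of $x_0$, $x_1$, and $x_2$.
A conjugate pair of nonreal units restricts the centers to $\{0,1\}$ or $\{0,-1\}$, according to the sign of its real part.
Evaluating $w$ in each case gives the last three rows of the table, and so $N^+(105)=749\,174$.

Finally, $\Pi=34\,361\,868\,122$ and $\Pi^+=264\,422$, and Proposition~\ref{propExact} gives
\[
E_1(105)=313\,645\,608+121\,188=313\,766\,796.\qedhere
\]
\end{proof}

\end{document}
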